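# Sup-norm stability of one-step spline estimating equations for additive and functional ANOVA models with large cluster sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the least squares projection onto an additive or functional ANOVA spline space is bounded in the supremum norm whenever the design density is bounded away from zero and infinity. Interactions of any order are allowed, and the design density need not be continuous or of product form. The bound for a component depends on neither the number of knots nor the number of covariates. We use this result to develop a local theory for one-step spline estimating equations with clustered data. The estimator attains the minimax uniform rate at every degree of smoothness, is asymptotically normal, and yields simultaneous confidence bands of asymptotically exact level. Cluster sizes may grow as a power of the number of clusters, and errors may be arbitrarily dependent within clusters. Examples show that the conditions on the number and spacing of the knots cannot be dropped.

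## 1. Introduction

Generalized estimating equations (GEE) [16] fit a marginal mean to clustered data without a correct model for the dependence within clusters. Reference [29] developed their theory for clusters of growing size. To avoid both a parametric mean and the curse of dimensionality, the mean is often built from functions of a few variables each. References [24, 25] and [14] showed that regression splines estimate such additive and functional ANOVA models at the optimal $L_2$ rate, and [18] carried the method to additive partially linear models for clustered data.

Let $(Y_{ij},X_{ij},Z_{ij})$, $1\le j\le m_i$, be the observations in cluster $i$, $1\le i\le n$, where $X_{ij}\in\mathbb R^r$ and $Z_{ij}\in[0,1]^d$. Put $N=\sum_i m_i$ and $m=\max_i m_i$, and call the collection of all covariates the design. We consider the model

$$Y_{ij}=\mu(\eta_{ij})+\varepsilon_{ij},\qquad \eta_{ij}=\sum_{t=1}^rX_{ijt}\,\theta_t(Z_{ij}),\qquad E(\varepsilon_{ij}\mid\text{design})=0,\tag{1}$$

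where $\mu$ is a known inverse link. The function $\theta_t$ depends only on the coordinates in a given set $S_t\subset\{1,\dots,d\}$. It is centered, meaning that its Lebesgue integral in each of these coordinates is zero. A term with $S_t=\emptyset$ is linear. A term with $X_{ijt}\equiv1$ is a main effect if $|S_t|=1$ and an interaction if $|S_t|>1$. Linear terms and main effects give the generalized additive partially linear model (GAPLM) of [17].

Pointwise and uniform inference requires a bound on the bias at each point. Reference [15] showed that such a bound follows if the $L_2$ projection onto the spline space is bounded in $L_\infty$. For univariate and full tensor product splines this property is known, because the Gram matrix is banded [10, 15, 20]. It underlies the local theory for those spaces [1, 2, 3, 5, 30]; see also [31]. In additive and ANOVA spaces, basis functions from different terms overlap and the band structure is lost. Reference [15] gave only a preliminary analysis of the additive case. Inference has therefore relied on two-step estimators [13, 28]. In particular, [17] introduced two-step spline GEE because no limit law was available for the one-step estimator, and left a theory of confidence bands open. Recent work treats penalized estimation in tensor product Sobolev spaces [8] and the $L_2$ structure of the ANOVA decomposition under dependence [11]. To our knowledge, $L_\infty$ stability with interactions and dependent covariates has remained open.

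In this paper we prove it for every ANOVA model, under the design condition that [25] used for the $L_2$ theory. We then extend it to the sample equations, for up to $N^{1-\nu}$ basis functions with any $\nu>0$, and derive uniform rates, limit laws and confidence bands for the one-step estimator. For comparison, the results of [3] for nonlinear links concern local bases and independent data. For $K$ spline basis functions they require $K^2/N\to0$ for rates and $K^3/N\to0$ for bands, up to logarithms, although they also cover nonsmooth losses.

Interactions are the main difficulty. In an additive model, the operators that couple two components map $L_2$ into $L_\infty$, a fact exploited in [19]. Once two terms share a variable, these operators are no longer smoothing or compact. We instead pass from $L_2$ to $L_\infty$ through a finite chain of local norms, refining one coordinate by one scale at a time. Each step uses a commutator with a cutoff function, a device from the proof of Wiener's lemma in [22]; see also [21]. The new point is that the bound is uniform over finitely many arbitrarily separated scales.

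## 2. One-step spline estimating equations

Fix a degree $q\ge0$ and $c_0\in(0,1]$. A *regular* spline space $G$ consists of the splines of degree $q$ on a partition of $[0,1]$ into $J$ intervals with lengths between $c_0/J$ and $1/(c_0J)$. Let $G^0$ be its subspace of functions with integral zero. For each $t$ and $l\in S_t$, choose a regular space $G_{t,l}$ with $J_{t,l}$ intervals, and put

$$\mathcal G_t=\bigotimes_{l\in S_t}G^0_{t,l},\qquad K_t=\prod_{l\in S_t}J_{t,l},\qquad \mathcal G=\mathcal G_1\times\cdots\times\mathcal G_r\subset L_2([0,1]^d;\mathbb R^r).$$

An empty tensor product is the space of constants. Different terms may use different knots.

Let $\Pi$ be the orthogonal projection onto $\mathcal G$ under Lebesgue measure. Its kernel $\Pi(z,z')$ is a diagonal $r\times r$ matrix. For a function $g$ and an array $a=(a_{ij})$, define

$$(Dg)_{ij}=X_{ij}^{\mathrm T}g(Z_{ij}),\qquad D^*a=N^{-1}\sum_{i,j}\Pi(\cdot,Z_{ij})X_{ij}a_{ij}\in\mathcal G.$$

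We write $D_i$ and $D_i^*$ for the parts belonging to cluster $i$.

Let $v$ be a working variance function, and let $R_i$ be a working correlation matrix whose inverse has entries $R_i^{jk}$. Put $\tau=(v\circ\mu)^{-1/2}$ and $\omega=\mu'\tau$. Let $\Delta(\eta)=\operatorname{diag}\{\mu'(\eta_{ij})\}$, and let $W(\eta)$ be block diagonal with entries $\omega(\eta_{ij})R_i^{jk}\tau(\eta_{ik})$ in block $i$. The one-step estimator $\widehat\theta$ of $\theta=(\theta_1,\dots,\theta_r)$ solves

$$D^*\big[W(Dg)\{Y-\mu(Dg)\}\big]=0,\qquad g\in\mathcal G.\tag{2}$$

These are the usual GEE, written without a choice of basis. When the argument is omitted, $W$ and $\Delta$ are evaluated at the true $\eta$. Define the self-adjoint operators on $\mathcal G$

$$\Psi_n=D^*W\Delta D,\qquad \Psi=E\Psi_n.$$

Whenever $\Psi_n$ is invertible, let $\zeta_i=\Psi_n^{-1}D_i^*W_i\varepsilon_i$ and $\zeta=\sum_i\zeta_i$. Let $\widehat\zeta_i$ be obtained from $\zeta_i$ by replacing $\eta$ with $D\widehat\theta$ in $\Psi_n$, $W_i$ and $\varepsilon_i=Y_i-\mu(\eta_i)$.

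## 3. Asymptotic properties of the estimators

We write $\|\cdot\|_p$ for the $L_p$ norm under Lebesgue measure and for the induced operator norm. For an array, $|a|_\infty=\max|a_{ij}|$. The letters $c,C$ denote positive constants that may change from line to line. Our main result is deterministic.

**Theorem 1.** *Let $\mathcal S$ be any family of subsets of $\{1,\dots,d\}$. For $S\in\mathcal S$ let $\mathcal G_S=\bigotimes_{l\in S}G^0_{S,l}$, where for each $l$ at most $M$ different regular spaces occur among the $G_{S,l}$. Let $w$ be measurable with $c_0\le w\le1/c_0$. For bounded $f$, let $Pf=\sum_S(Pf)_S$ minimize $\int(f-g)^2w$ over $g\in\bigoplus_S\mathcal G_S$. Then, for every $S\in\mathcal S$,*

$$\|(Pf)_S\|_\infty\le C\|f\|_\infty,$$

*where $C$ depends only on $|S|$, $q$, $M$ and $c_0$. The same holds if each $\mathcal G_S$ is replaced by the space of all centered square integrable functions of $z_S$.*

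**Remark 1.** If $\mathcal S$ is closed under taking subsets and $M=1$, then $\bigoplus_S\mathcal G_S$ is the ANOVA spline space of [25]. For fixed $d$, summation, duality and interpolation give $\|P\|_p\le C$ for all $1\le p\le\infty$. Hence $\|f-Pf\|_\infty\le C\inf_g\|f-g\|_\infty$, which is the bias bound required by the method of [15]. The case $q=0$ covers weighted least squares in multiway tables with any set of interaction effects.

**Remark 2.** For fixed $d$, the Hoeffding decomposition for dependent variables [4, 12, 25] is also bounded in $L_\infty$. Indeed, its component for a maximal set $S$ is the centered $S$-component minus the $L_2(w)$ projection of that component onto sums of functions of proper subsets of $S$. Theorem 1 bounds this projection. Subtract the component and repeat.

For the statistical results, $d$, $r$ and the sets $S_t$ are fixed and $N\to\infty$. We assume the following conditions.

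(C1) The clusters are independent and $|X_{ijt}|\le C$. The coordinates of $Z_{ij}$ in a possibly empty set $\mathcal L$ are constant within each cluster and have a joint density bounded by $C$. Given these coordinates and $Z_{i1},\dots,Z_{i,j-1}$, the remaining coordinates of $Z_{ij}$ have a density bounded by $C$.

(C2) $\|\theta\|_\infty\le C$. The function $\mu$ is three times continuously differentiable with $\mu'>0$, and $v\circ\mu$ is positive and twice continuously differentiable. Also, $E\{\exp(|\varepsilon_{ij}|/C)\mid\text{design}\}\le2$.

(C3) The $R_i$ are nonrandom and positive definite, with $\max_{i,j}\sum_k|R_i^{jk}|\le C$. Moreover, $\langle g,\Psi g\rangle\ge c\|g\|_2^2$ for all $g\in\mathcal G$.

(C4) For some $\nu>0$, we have $\kappa\le N^{1-\nu}$ and $\rho\le N^{-\nu}$, where

$$\kappa=\max_t\kappa_t,\qquad \kappa_t=K_t+m\prod_{l\in S_t\cap\mathcal L}J_{t,l},\qquad \rho=\inf_{g\in\mathcal G}\|g-\theta\|_\infty.$$

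No restriction is placed on the dependence of the errors within a cluster. If $\mathcal L=\emptyset$, then $\kappa=\max_tK_t+m$, so $m$ may grow as any power of $n$.

The row sum bound in (C3) holds at every cluster size for the independence, AR(1) and nonnegative exchangeable structures, provided the correlation parameter is bounded away from $\pm1$. The second part of (C3) is the usual $L_2$ identifiability condition. It holds if the eigenvalues of the $R_i$ are bounded and $N^{-1}\sum_{i,j}E(Dg)_{ij}^2\ge c\|g\|_2^2$. In an ANOVA model, the latter follows when the densities of the $Z_{ij}$ are bounded below.

**Theorem 2.** *Under (C1)–(C4), with probability tending to one, $\Psi_n$ is invertible and $\|\Psi_n^{-1}\|_\infty\le C$. On the same event, the sample projection satisfies*

$$\|\Psi_n^{-1}D^*W\Delta a\|_\infty\le C|a|_\infty\quad\text{for every array }a.$$

**Theorem 3.** *Under (C1)–(C4), with probability tending to one, (2) has exactly one root $\widehat\theta$ with $\|\widehat\theta-\theta\|_\infty\le N^{-\nu/4}$. It satisfies*

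$$\|\widehat\theta-\theta-\zeta\|_\infty=O_P\{\rho+(\log N)^C\kappa/N\},\qquad \|\widehat\theta-\theta\|_\infty=O_P\{\rho+(\kappa\log N/N)^{1/2}\}.$$

**Remark 3.** With working independence and a canonical link, (2) is the score equation of a strictly concave function. In that case $\widehat\theta$ is the only root and is the ordinary spline maximum likelihood estimator.

Next fix a nonzero $a\in\mathbb R^r$, so that the target $a^{\mathrm T}\theta(z)$ may be one component or a sum of components. Put

$$\sigma^2(z)=\operatorname{Var}\{a^{\mathrm T}\zeta(z)\mid\text{design}\},\qquad \widehat\sigma^2(z)=\sum_i\{a^{\mathrm T}\widehat\zeta_i(z)\}^2.$$

Let $U_1,\dots,U_n$ be independent standard normal variables, independent of the data. Let $\widehat c_\alpha$ be the $1-\alpha$ quantile, given the data, of $\sup_z|\sum_iU_ia^{\mathrm T}\widehat\zeta_i(z)|/\widehat\sigma(z)$.

**Theorem 4.** *Assume (C1)–(C4). Suppose that there are constants $\sigma_n>0$ such that $P\{\inf_z\sigma(z)\ge\sigma_n\}\to1$,*

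$$\kappa/N\le N^{-\nu}\sigma_n\quad\text{and}\quad\rho(\log N)^{1/2}=o(\sigma_n).\tag{3}$$

*Then $a^{\mathrm T}\{\widehat\theta(z)-\theta(z)\}/\widehat\sigma(z)\to N(0,1)$ in distribution for each $z$, and for $\alpha\in(0,1)$,*

$$P\big\{|a^{\mathrm T}\widehat\theta(z)-a^{\mathrm T}\theta(z)|\le\widehat c_\alpha\widehat\sigma(z)\text{ for all }z\in[0,1]^d\big\}\to1-\alpha.$$

*If all $J_{t,l}\to\infty$ and the eigenvalues of $\operatorname{Cov}(\varepsilon_i\mid\text{design})$ are bounded below by a positive constant, then the lower bound on $\sigma(z)$ holds with $\sigma_n^2=c\max\{K_t:a_t\ne0\}/N$.*

## 4. Examples

In the first two examples, $\mathcal L=\emptyset$, all $J_{t,l}$ are of the same order $J$, and the components are Hölder of order $p$, $0<p\le q+1$. Applying the univariate approximation bound [9] in one coordinate at a time gives $\rho\le CJ^{-p}$.

**Example 1 (GAPLM).** Theorem 3 gives the uniform rate $J^{-p}+\{(J+m)\log N/N\}^{1/2}$. The bound in [17] for the stochastic error has $mJ$ in place of $J+m$ when the errors are strongly correlated and working independence is used. The gain comes from stability together with (C1), which restricts the dependence of covariates within a cluster.

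With equal cluster sizes and the eigenvalue condition of Theorem 4, the band for an additive component is valid if, for some $\nu'>0$,

$$(N\log N)^{1/(2p+1)}\ll J\le N^{1-\nu'},\qquad m\le nJN^{-\nu'}.$$

Thus no second step is needed, and the clusters may be much larger than their number.

**Example 2 (Functional ANOVA).** Let $X_{ijt}\equiv1$, let the family $\{S_t\}$ be closed under subsets, and put $d_0=\max_t|S_t|\ge1$. With $m_i=m\le N^{1-\nu}$ and $J\asymp(N/\log N)^{1/(2p+d_0)}$, Theorem 3 gives, for every $p>0$,

$$\|\widehat\theta-\theta\|_\infty=O_P\Big\{\Big(\frac{\log N}{N}\Big)^{p/(2p+d_0)}+\Big(\frac{\log n}{n}\Big)^{1/2}\Big\}.$$

Neither term can be improved, even with the identity link and independent uniform covariates. The first is the lower bound of [23] for independent errors.

For the second, take $J'=\lfloor n^{1/(3p)}\rfloor$ disjointly supported, smooth, centered bumps $\phi_b$ of height one and width $1/J'$, in a coordinate $l$ of the model. Let $\varepsilon_{ij}=\sum_b\xi_{ib}\phi_b(Z_{ijl})$ with independent standard normal $\xi_{ib}$. The candidates $\gamma\phi_b$, with $\gamma=c(\log n/n)^{1/2}$, eventually lie in any Hölder ball and are $\gamma$-separated. Their pairwise Kullback–Leibler divergences are at most $n\gamma^2$. Fano's inequality gives the lower bound when $c$ is small.

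**Example 3 (The number of knots).** The condition $\kappa\le N^{1-\nu}$ in Theorem 2 is sharp. Take $N$ independent uniform points in $[0,1]^2$ and additive step functions with $J\le N$ equal intervals per coordinate. Form the bipartite graph whose vertices are the $2J$ intervals and whose edges are the observations. With probability tending to one, all degrees are at most $k=C(N/J+\log N)$.

If the graph is disconnected, the least squares fit is not unique. Otherwise, let $g_1$ be the graph distance from a fixed left vertex, evaluated on left vertices. Let $g_2$ be minus this distance on right vertices. Then $g=g_1+g_2$ has absolute value one at every observation, whereas $\|g\|_\infty\ge\log J/\log k-2$. Least squares reproduces $g$, so the norm of the sample projection diverges whenever $J=N^{1-o(1)}$.

**Example 4 (The spacing of knots).** For $d=1$ and $w\equiv1$, stability holds for arbitrary knots [20]. For rough designs it does not. Take linear splines on $k$ intervals, each $\gamma$ times as long as the preceding one. Let $w=6$ on the left half and $w=1$ on the right half of each interval, and let $f$ be the indicator of the first interval.

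Divide each normal equation by the length of the longest interval adjacent to its knot, and let $\gamma\to0$. The limiting equations for the knot values of $Pf$ are nonsingular and give $u_0=u_1=1$ and $14u_j+13u_{j+1}=0$ for $j\ge1$. Hence $|u_k|=(14/13)^{k-1}$, and the regularity assumption in Theorem 1 cannot be removed.

## 5. Discussion

Under the usual design assumption, additive and ANOVA spline projections are stable in $L_\infty$, and the ordinary one-step fit supports pointwise and simultaneous inference. Lemma 1 below uses only kernel bounds and $L_2$ invertibility, so it may also be useful for penalized splines and for smooth backfitting with interactions.

Our results have some limits. The constants in Theorem 1 grow quickly with the interaction order. Theorems 2–4 keep the number of terms fixed and take the working correlations as given. The lower bound in (C3) can fail for an exchangeable working correlation when $m\to\infty$, for example with the identity link and an intercept. Finally, the bands rely on undersmoothing.

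## Appendix

We use two standard facts. First, the kernel of the $L_2$ projection onto a regular spline space satisfies

$$|P_G(x,y)|\le CJe^{-cJ|x-y|},\qquad P_G(x,x)\ge cJ.\tag{4}$$

This holds because the B-spline Gram matrix is banded with eigenvalues of order $1/J$ [9], so its inverse decays geometrically away from the diagonal [10]. The projection onto $G^0$ has kernel $P_G-1$.

Second, all norms on polynomials of fixed degree on a box are equivalent, uniformly after rescaling the box. Each $g\in\mathcal G_t$ is a polynomial on each of $K_t$ cells $Q$ with volume of order $1/K_t$. Therefore

$$\sum_Q\sup_Q|g|^p\le CK_t\|g\|_p^p,\qquad p=1,2.\tag{5}$$

Also, $\|g\|_\infty$ is at most $C$ times the maximum of $|g|$ over $CK_t$ fixed points.

### A.1. Proof of Theorem 1

For $h\in(0,\infty)^d$, let $e_h(x)=\prod_l(2h_l)^{-1}\exp(-|x_l|/h_l)$. Let $\mathcal H$ be a separable Hilbert space. An integral operator $T$ on $L_2([0,1]^d;\mathcal H)$ is *localized*, with parameters $(A,M)$, if its operator-valued kernel satisfies

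$$\|T(x,y)\|\le A\sum_{s=1}^Me_{h^s}(x-y)$$

for some $h^1,\dots,h^M$. Such an operator has norm at most $AM$ on every $L_p$. On the cube, a scale $h_l^s>1$ can be replaced by $1$ at the cost of a constant factor in $A$. Sums and products of localized operators are localized, with parameters that do not depend on the scales, because

$$e_h*e_{h'}\le4^de_{2(h\vee h')}.\tag{6}$$

To verify (6) for $d=1$ and $h'\le h$, integrate the inequality $e_h(x-y)\le2e_{2h}(x)\exp\{|y|/(2h')\}$ against $e_{h'}(y)$.

**Lemma 1.** *Let $T$ be localized with parameters $(A,M)$, and suppose $\|u\|_2\le B\|(I+T)u\|_2$ for all $u\in L_2$. Then $\|u\|_\infty\le C\|(I+T)u\|_\infty$ for all $u\in L_2$, where $C$ depends only on $d,A,M,B$.*

*Proof.* Assume that all $h^s_l\le1$ and that $A,B\ge1$. Extend functions by zero outside the cube. For $a\in(0,1]^d$, put

$$[u]_a=\sup_Q\Big(|Q|^{-1}\int_Q|u|^2\Big)^{1/2},$$

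where $Q$ ranges over the axis-parallel boxes in $\mathbb R^d$ with side lengths $a_1,\dots,a_d$. Consider the statement

$$[u]_a\le B_a[(I+T)u]_a\quad\text{for all }u\in L_2.\tag{7}$$

It holds for $a=(1,\dots,1)$ with $B_a=B$.

Suppose that (7) holds for some $a$. Let $b$ agree with $a$ except that $b_l<a_l$, and suppose that every scale $h_l^s$ is either at most $b_l$ or at least $a_l$. We prove (7) for $b$, with $B_b$ depending only on $A,M,B_a$.

Put $\gamma=(b_l/a_l)^{1/2}$ and let $\lambda$ be a positive integer. Let $I_0$ be any interval of length $(2\lambda+1)b_l$, and write $\chi(x)=1\{x_l\in I_0\}$. We use four facts:

(i) $[k*|u|]_a\le\|k\|_1[u]_a$, and likewise for $b$;

(ii) $\gamma[u]_b\le[u]_a\le\sqrt2\,[u]_b$;

(iii) $[\chi u]_a\le2\gamma\sqrt\lambda\,[u]_b$;

(iv) $[e_h*|u|]_b\le3[u]_a$ if $h_l\ge a_l$.

Fact (i) follows from Minkowski's inequality and translation invariance. Facts (ii) and (iii) follow by covering intervals with intervals of length $b_l$. For (iv), note that $e_h*|u|$ changes by a factor of at most $3$ when $x_l$ moves by at most $a_l$, and apply (i).

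Let $\phi(x_l)$ equal one on the middle interval of $I_0$ of length $b_l$, vanish outside $I_0$, and be linear in between. Taking the supremum over all positions of $I_0$ gives

$$\gamma[u]_b\le\sup_{I_0}[\phi u]_a.\tag{8}$$

With $f=(I+T)u$, we have $(I+T)(\phi u)=\phi f+(T\phi u-\phi Tu)$. The commutator is bounded pointwise by $A\sum_sF_s$, where

$$F_s(x)=\int e_{h^s}(x-y)\min\Big\{1,\frac{|x_l-y_l|}{\lambda b_l}\Big\}\{\chi(x)+\chi(y)\}|u(y)|\,dy.$$

If $h_l^s\le b_l$, the kernel $e_{h^s}(x)|x_l|/(\lambda b_l)$ has integral at most $1/\lambda$. By (i) and (iii),

$$[F_s]_a\le4\gamma\lambda^{-1/2}[u]_b.$$

If $h_l^s\ge a_l$, bound the minimum by one. By (iii) and (iv), the part containing $\chi(x)$ has norm at most $6\gamma\sqrt\lambda[u]_a$. In the part containing $\chi(y)$, bound the $l$th factor of $e_{h^s}$ by $1/(2a_l)$. What remains is a convolution, in the other coordinates, of $\bar u=\int_{I_0}|u|\,dy_l$. The Cauchy–Schwarz inequality gives $[\bar u]_a\le|I_0|[u]_b$. Hence

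$$[F_s]_a\le6\gamma\sqrt\lambda\,[u]_a+2\lambda\gamma^2[u]_b.$$

Apply (7) to $\phi u$, and use (8) and (iii). After division by $\gamma$,

$$[u]_b\le2B_a\sqrt\lambda\,[f]_b+6AMB_a\sqrt\lambda\,[u]_a+AMB_a(4\lambda^{-1/2}+2\lambda\gamma)[u]_b.$$

Choose $\lambda=\lceil(16AMB_a)^2\rceil$. Note that $[u]_b<\infty$ and $[u]_a\le\sqrt2B_a[f]_b$. If $\gamma\le(8\lambda AMB_a)^{-1}$, the last term above is at most $[u]_b/2$ and can be absorbed. Otherwise, (ii) gives $[u]_b\le8\lambda AMB_a[u]_a$ directly. In both cases (7) holds for $b$.

After at most $dM$ such steps we reach $a_l=\min_sh^s_l$ for every $l$. Each $e_{h^s}*|u|$ then changes by a factor of at most $3^d$ on a box with sides $a$. Therefore

$$\|u\|_\infty\le\|f\|_\infty+\|Tu\|_\infty\le\|f\|_\infty+3^dAM[u]_a\le(1+3^dAMB_a)\|f\|_\infty.\qquad\square$$

*Proof of Theorem 1.* Fix $S$. For $S=\emptyset$ the claim follows from the $L_2$ bound on $P$. Otherwise, regard functions on $[0,1]^d$ as functions of $z_S$ with values in $\mathcal H=L_2([0,1]^{S^c})$. In this proof, $\Pi$ denotes the Lebesgue projection onto $\bigoplus_{S'}\mathcal G_{S'}$.

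The spaces $\mathcal G_{S'}$ are mutually orthogonal, so $\Pi=\sum_{S'}\Pi'_{S'}\otimes\Pi''_{S'}$, where the two factors act on the coordinates in $S$ and in $S^c$. Group together the sets $S'$ that have the same intersection with $S$ and the same spline spaces on that intersection. There are at most $(M+1)^{|S|}$ groups.

Within a group, $\Pi'_{S'}$ is fixed and the sets $S'\setminus S$ are distinct. The operators $\Pi''_{S'}$ of the group therefore sum to an orthogonal projection in $\mathcal H$, which has norm at most one. By (4), $\Pi$ is localized on $[0,1]^S$, with parameters depending only on $|S|,q,M,c_0$.

Multiplication by $w(z_S,\cdot)$ has norm at most $1/c_0$ on $\mathcal H$. Thus $T=\Pi w\Pi-\Pi$ is also localized. Moreover, $I+T=\Pi w\Pi+(I-\Pi)\ge c_0I$. The normal equations for $u=Pf$ read $(I+T)u=\Pi(wf)$, so Lemma 1 gives

$$\operatorname*{ess\,sup}_{z_S}\|u(z_S,\cdot)\|_{\mathcal H}\le C\|f\|_\infty.$$

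The component $u_S$ is obtained by averaging $u$ over $z_{S^c}$ and removing the mean in each coordinate of $S$. Hence $\|u_S\|_\infty\le2^{|S|}C\|f\|_\infty$.

For the last assertion, use $q=0$ and dyadic partitions. The spline spaces increase to a dense subspace of the unrestricted model, so the projections and their components converge in $L_2$. The bound passes to the limit. $\square$

### A.2. Proof of Theorem 2

Write $\ell=\log N$ and $\pi_i(g)=N^{-1}\sum_j|g(Z_{ij})|$. For a cell $Q$ of term $t$, let $n_{iQ}$ be the number of $Z_{ij}$ in $Q$. Let $\Omega_i$ be the event that $n_{iQ}\le C\ell\kappa_t/K_t$ for all $t,Q$ and that $\max_j|\varepsilon_{ij}|\le C\ell$.

**Lemma 2.** *For $C$ large, $P(\Omega_i^c)\le N^{-10}$. With probability tending to one, for all $g\in\mathcal G$,*

$$\sum_i\pi_i(g)\le C\|g\|_1,\qquad\sum_i\pi_i(g)^2\le C\frac\kappa N\|g\|_1^2,\qquad\max_i\pi_i(g)\le C\frac{\kappa\ell}N\|g\|_1,\tag{9}$$

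*and $\|D^*D\|_2\le C$. On $\Omega_i$, $\|D_i^*D_i\|_2\le C\kappa\ell/N$.*

*Proof.* Put $K_t'=\prod_{l\in S_t\cap\mathcal L}J_{t,l}$. By (C1), $n_{iQ}=0$ unless the cluster-level coordinates fall in a set of probability at most $C/K_t'$. Given those coordinates, $n_{iQ}$ is stochastically dominated by a binomial variable with $m_i$ trials and success probability $\min(1,CK_t'/K_t)$. The binomial tail bound and (C2) give the bound on $P(\Omega_i^c)$. We also obtain

$$En_{iQ}\le Cm_i/K_t,\qquad En_{iQ}^2\le Cm_i\kappa_t/K_t^2.$$

By Bernstein's inequality, a sum of independent variables in $[0,b]$ with total mean at most $\mu_0$ exceeds $2\mu_0+Cb\ell$ with probability at most $N^{-3}$. Apply this to $n_{iQ}1_{\Omega_i}$ and to its square. Since $\kappa\ell^3=o(N)$, with probability tending to one, for all $t,Q$,

$$\sum_in_{iQ}\le CN/K_t,\qquad\sum_in_{iQ}^2\le CN\kappa_t/K_t^2.$$

For $g\in\mathcal G_t$, we have $\pi_i(g)\le N^{-1}\sum_Qn_{iQ}\sup_Q|g|$. Now (9) follows from (5) with $p=1$, using Minkowski's inequality in $i$ for the middle bound, and summing over $t$. The two operator bounds follow in the same way from (5) with $p=2$. $\square$

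By (4), $\Pi$ is localized, and the columns of $\Pi(\cdot,z)$ are elements of $\mathcal G$ with bounded $L_1$ norm. Thus (9) implies

$$\|D^*a\|_\infty\le C|a|_\infty,\qquad\|D_i^*a_i\|_\infty\le C(\kappa\ell/N)|a_i|_\infty.\tag{10}$$

**Lemma 3.** *Let $B=\sum_iD_i^*M_iD_i$, where the matrix $M_i$ depends only on cluster $i$ and has absolute row and column sums at most $C(1+\max_j|\varepsilon_{ij}|)$. Then $\|B-EB\|_2\le C\ell^2(\kappa/N)^{1/2}$ with probability tending to one.*

*Proof.* Let $B_i=D_i^*M_iD_i1_{\Omega_i}$. On $\Omega_i$, the spectral norm of $M_i$ is at most $C\ell$. Hence $\|B_i\|_2\le C\ell^2\kappa/N$, and both $B_iB_i^*$ and $B_i^*B_i$ are bounded above by $C\ell^3(\kappa/N)D_i^*D_i$. By (C1), $\sum_iED_i^*D_i\le CI$.

The matrix Bernstein inequality [26] applies to sums of independent centered $p\times p$ matrices with norms at most $b$ and matrix variance at most $v_0$. It bounds the norm of the sum by $C\{(v_0x)^{1/2}+bx\}$ outside an event of probability $2pe^{-x}$. Here $p\le CN$, and taking $x=3\ell$ gives the stated bound for $\sum_i(B_i-EB_i)$.

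Finally, $B=\sum_iB_i$ with probability tending to one. Since $\|D_i^*D_i\|_2\le CN$ always, the Cauchy–Schwarz inequality shows that the means differ by $O(N^{-2})$. $\square$

**Lemma 4.** *We have $\|\Psi\|_\infty+\|\Psi^{-1}\|_\infty\le C$. For large $N$, any operator $B$ on $\mathcal G$ with $\|B-\Psi\|_2\le N^{-\nu/3}$ and $\|B\|_\infty\le\Lambda$, $\Lambda\ge1$, is invertible and satisfies $\|B^{-1}\|_\infty\le(C\Lambda)^C$.*

*Proof.* Extend $\Psi$ by zero on $\mathcal G^\perp$. Its kernel is

$$N^{-1}\sum_{i,j,k}R_i^{jk}E\big\{\Pi(x,Z_{ij})X_{ij}\,\omega(\eta_{ij})\omega(\eta_{ik})\,X_{ik}^{\mathrm T}\Pi(Z_{ik},y)\big\}.$$

Each expectation is bounded by a constant times a fixed finite sum of terms $E\{e_h(x-Z_{ij})e_{h'}(Z_{ik}-y)\}$. By (C1), such a term is at most $C(e_h*e_{h'})(x-y)$ if $j=k$. If $j\ne k$, it is at most $C\prod_{l\in\mathcal L}(e_{h_l}*e_{h_l'})(x_l-y_l)$. By (6) and the row sum bound in (C3), $\Psi$ is localized. Lemma 1, applied with $T=\Psi-\Pi$, and the lower bound in (C3) prove the first claim.

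For the second, write $B=\Psi(I-F)$. Then $\|F\|_2\le CN^{-\nu/3}$ and $\|F\|_\infty\le C\Lambda$. By (5), $\|g\|_\infty\le CN^{1/2}\|g\|_2$ on $\mathcal G$. For $k=\lceil3/\nu\rceil$, we therefore have

$$\|F^k\|_\infty\le CN^{1/2}\|F\|_2^k\le1/2.$$

Thus $\|(I-F)^{-1}\|_\infty\le2\sum_{j<k}(C\Lambda)^j$. $\square$

*Proof of Theorem 2.* Lemma 3, with $M_i=W_i\Delta_i$, gives $\|\Psi_n-\Psi\|_2\le N^{-\nu/3}$ with probability tending to one. By (10), $\|\Psi_n\|_\infty\le C$. Apply Lemma 4, and then (10) again. $\square$

### A.3. Proof of Theorem 3

From now on, expectations are conditional on a design for which the conclusions of Lemma 2 and Theorem 2 hold. Put $\delta=(\kappa\ell/N)^{1/2}$, and let $\|\cdot\|_{\psi_1}$ denote the subexponential norm.

**Lemma 5.** *If the $M_i$ are fixed matrices with absolute row sums at most one, then for every set $\mathcal I$ of clusters,*

$$E\Big\|\sum_{i\in\mathcal I}D_i^*M_i\varepsilon_i\Big\|_\infty\le C\delta.$$

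*Proof.* One coordinate of $D_i^*M_i\varepsilon_i$, evaluated at $z$, is a linear combination of the $\varepsilon_{ij}$. Its coefficients have absolute sum at most $C\pi_i(g)$, where $g$ is a column of $\Pi(\cdot,z)$. By the triangle inequality, its $\psi_1$ norm $b_i$ is at most $C\pi_i(g)$, whatever the dependence within the cluster.

Bernstein's inequality [27, Theorem 2.8.1] gives the tail bound $2\exp\{-c\min(x^2/\sum_ib_i^2,\,x/\max_ib_i)\}$ for the sum over $i$. By (9), the expected maximum over $CN$ points is at most $C\{(\kappa\ell/N)^{1/2}+\kappa\ell^2/N\}\le C\delta$. Such a maximum controls the supremum norm on $\mathcal G$. $\square$

*Proof of Theorem 3.* Let $\dot W[u]$ be the derivative of $W$ at $\eta$ in the direction of the array $u$. Its entries are

$$R_i^{jk}\{\omega'(\eta_{ij})\tau(\eta_{ik})u_{ij}+\omega(\eta_{ij})\tau'(\eta_{ik})u_{ik}\}.$$

Taylor's formula gives

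$$W(\eta+u)\{Y-\mu(\eta+u)\}=W\varepsilon-W\Delta u+\dot W[u]\varepsilon+\mathcal R(u),$$

where $\mathcal R(0)=0$. On the event $|\varepsilon|_\infty\le C\ell$, and for $|u|_\infty,|u'|_\infty\le1$,

$$|\mathcal R(u)-\mathcal R(u')|_\infty\le C\ell(|u|_\infty+|u'|_\infty)|u-u'|_\infty.\tag{11}$$

Define $\Gamma g=\Psi_ng-D^*(\dot W[Dg]\varepsilon)$. This operator has the form in Lemma 3, and its unconditional mean is $\Psi$. By (10), $\|\Gamma\|_\infty\le C\ell$. Lemmas 3 and 4 give $\|\Gamma^{-1}\|_\infty\le\ell^C$ with probability tending to one.

Choose $\widetilde\theta\in\mathcal G$ with $\|\widetilde\theta-\theta\|_\infty\le2\rho$, and put

$$g_0=\widetilde\theta-\Psi_n^{-1}D^*W\Delta D(\widetilde\theta-\theta)+\zeta,\qquad u_0=D(g_0-\theta).$$

By Theorem 2, $g_0-\theta=\zeta+\beta$, where $\beta$ is determined by the design and $\|\beta\|_\infty\le C\rho$. By Lemma 5, $E\|\zeta\|_\infty\le C\delta$. Since $D^*(W\varepsilon-W\Delta u_0)=0$, the function $g_0+h$ solves (2) if and only if

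$$h=\Gamma^{-1}D^*\{\dot W[u_0]\varepsilon+\mathcal R(u_0+Dh)\}.\tag{12}$$

Lemma 5 gives $\|D^*(\dot W[D\beta]\varepsilon)\|_\infty=O_P(\delta\rho)$. The remaining part of $D^*(\dot W[u_0]\varepsilon)$ is $\sum_{i,i'}H_{ii'}$, where $H_{ii'}=D_i^*(\dot W_i[D_i\zeta_{i'}]\varepsilon_i)$. By (10),

$$\Big\|\sum_iH_{ii}\Big\|_\infty\le C|\varepsilon|_\infty\max_i\|\zeta_i\|_\infty\le C|\varepsilon|_\infty^2\delta^2=O_P(\ell^2\delta^2).$$

For the off-diagonal terms we use the standard decoupling by a random partition. The sum over $i\ne i'$ is four times the average, over all subsets $\mathcal I$ of clusters, of the sum over $i\in\mathcal I$ and $i'\notin\mathcal I$. Condition on the errors outside $\mathcal I$ and apply Lemma 5, then apply it again to those errors. This gives

$$E\Big\|\sum_{i\in\mathcal I,\,i'\notin\mathcal I}H_{ii'}\Big\|_\infty\le C\delta\,E\Big\|\sum_{i'\notin\mathcal I}\zeta_{i'}\Big\|_\infty\le C\delta^2.$$

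It follows that the right side of (12), at $h=0$, has norm $O_P\{\ell^C(\delta+\rho)^2\}$. By (10), (11) and (C4), its Lipschitz constant on the ball $\|h\|_\infty\le2N^{-\nu/4}$ is $O_P(\ell^CN^{-\nu/4})=o_P(1)$. With probability tending to one, it is therefore a contraction of this ball. Its unique fixed point satisfies

$$\|h\|_\infty=O_P\{\ell^C(\delta+\rho)^2\}=O_P(\ell^{C+1}\kappa/N+\rho).$$

Since $\|g_0-\theta\|_\infty=o_P(N^{-\nu/4})$, every root within $N^{-\nu/4}$ of $\theta$ corresponds to a point of this ball. The identity $\widehat\theta-\theta=\zeta+\beta+h$ now gives all the claims. $\square$

### A.4. Proof of Theorem 4

Let $c_z=\Psi_n^{-1}\Pi(\cdot,z)a$. For bounded $f$, we have $\langle c_z,f\rangle=a^{\mathrm T}(\Psi_n^{-1}\Pi f)(z)$. Theorem 2 and duality give $\|c_z\|_1\le C$. Also,

$$\xi_i(z):=a^{\mathrm T}\zeta_i(z)=N^{-1}(D_ic_z)^{\mathrm T}W_i\varepsilon_i.\tag{13}$$

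Put $\Xi_i(z)=\xi_i(z)/\sigma(z)$ and $\widehat\xi_i(z)=a^{\mathrm T}\widehat\zeta_i(z)$. The $\Xi_i(z)$ are independent and centered, and their variances sum to one. By (9) and (3), $\|\Xi_i(z)\|_{\psi_1}\le b_n:=C\ell N^{-\nu}$.

*Estimated weights.* Let $\widehat\Psi_n$ and $\widehat c_z$ be the versions of $\Psi_n$ and $c_z$ evaluated at $\widehat\theta$, and put $r_n=\|\widehat\theta-\theta\|_\infty$. By (10), $\|\widehat\Psi_n-\Psi_n\|_\infty\le Cr_n$. The same bound holds for the difference of the inverses, so duality gives $\|\widehat c_z-c_z\|_1\le Cr_n$. By (13), with probability tending to one,

$$|\widehat\xi_i(z)-\xi_i(z)|\le C\ell\{\pi_i(\widehat c_z-c_z)+r_n\pi_i(c_z)\}.$$

Then (9), Theorem 3 and (3) yield

$$\sup_z\sigma^{-2}(z)\sum_i\{\widehat\xi_i(z)-\xi_i(z)\}^2\le C\ell^2r_n^2\kappa/(N\sigma_n^2)=O_P(\ell^3N^{-\nu}).\tag{14}$$

*Discretization.* Choose an $N^{-C_1}$-net in every cell of the common refinement of the knot partitions, and let $\mathcal Z$ be their union. It has at most $N^C$ points. Within a cell, any $g\in\mathcal G$ has Lipschitz constant at most $CN\|g\|_\infty$, by Markov's inequality for polynomials. This controls the increments of $\zeta$, of the $\widehat\zeta_i$, and hence of $\sigma$ and $\widehat\sigma$. Since $\sigma_n\ge1/N$, taking $C_1$ large lets us replace the suprema of the standardized processes below by maxima over $\mathcal Z$, with error $o_P(1/N)$.

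*Covariances.* Let $\Sigma$ be the covariance matrix of $\{\sum_i\Xi_i(z)\}_{z\in\mathcal Z}$. Truncating the $\Xi_i$ at $Cb_n\ell$ and applying Bernstein's inequality gives

$$\max_{z,z'\in\mathcal Z}\Big|\sum_i\Xi_i(z)\Xi_i(z')-\Sigma(z,z')\Big|=O_P(b_n\ell^2).$$

Together with (14), this shows that $\sup_z|\widehat\sigma(z)/\sigma(z)-1|=O_P(N^{-\nu/3})$. It also shows that, given the data, the covariance matrix of the Gaussian vector $\{\sum_iU_i\widehat\xi_i(z)/\widehat\sigma(z)\}_{z\in\mathcal Z}$ differs entrywise from $\Sigma$ by $O_P(N^{-\nu/3})$.

*Gaussian approximation.* Let $H_n$ be the distribution function of the largest absolute coordinate of an $N(0,\Sigma)$ vector. We use the following three results, in dimension $p\le N^C$.

(a) Let $V_1,\dots,V_n$ be independent centered vectors such that each coordinate of $n^{-1/2}\sum_iV_i$ has variance one. Suppose that, for some $B\ge1$, we have $n^{-1}\sum_iE|V_{ij}|^{2+k}\le B^k$ for $k=1,2$, and $E\exp(|V_{ij}|/B)\le2$. Then the normal approximation over rectangles has error at most $C\{B^2\log^7(pn)/n\}^{1/6}$ [7, Proposition 2.1].

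(b) Suppose two centered Gaussian vectors have unit variances and covariances differing entrywise by at most $x$. Then their maxima are within $Cx^{1/3}\{1\vee\log(p/x)\}^{2/3}$ in Kolmogorov distance [6, Theorem 2].

(c) The maximum of such a vector lies in any interval of length $x$ with probability at most $Cx(1+\log p)^{1/2}$ [6, Theorem 3].

Truncation at $Cb_n\ell$ gives $\sum_iE|\Xi_i(z)|^{2+k}\le(Cb_n\ell)^k$ for $k=1,2$. Thus (a) applies to $V_i=\sqrt n\,\Xi_i$ with $B=C\sqrt n\,b_n\ell$. The law of $\max_{\mathcal Z}|\sum_i\Xi_i|$ is therefore within $o(1)$ of $H_n$ in Kolmogorov distance.

By Theorem 3, (3) and the bound on $\widehat\sigma/\sigma$, the statistic $\sup_z|a^{\mathrm T}(\widehat\theta-\theta)(z)|/\widehat\sigma(z)$ differs from this maximum by $o_P(\ell^{-1/2})$. By (c), its law given the design is within $o_P(1)$ of $H_n$. By (b) and (c), applied to each vector together with its negative, so is the law of the bootstrap supremum given the data. Since $H_n$ is continuous, $H_n(\widehat c_\alpha)\to1-\alpha$ in probability, and the coverage statement follows. The pointwise limit follows from the same expansions and Lyapunov's theorem.

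*Variance bound.* Put $y=Dc_z$. By (13) and the eigenvalue assumption, $\sigma^2(z)\ge cN^{-2}|W^{\mathrm T}y|^2$, where $|\cdot|$ is the Euclidean norm. By (C3) and Lemmas 2 and 3,

$$c\|c_z\|_2^2\le\langle c_z,\Psi_nc_z\rangle=N^{-1}(\Delta y)^{\mathrm T}W^{\mathrm T}y\le C\|c_z\|_2\,N^{-1/2}|W^{\mathrm T}y|.$$

Since $\|\Psi_n\|_2\le C$, it follows that

$$N\sigma^2(z)\ge c\|c_z\|_2^2\ge c\|\Pi(\cdot,z)a\|_2^2=c\,a^{\mathrm T}\Pi(z,z)a.$$

By (4), the $t$th diagonal entry of $\Pi(z,z)$ is $\prod_{l\in S_t}\{P_{G_{t,l}}(z_l,z_l)-1\}$, which is at least $cK_t$ for large $N$. This proves the last assertion. $\square$

## References

[1] Belloni, A., Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Some new asymptotic theory for least squares series: Pointwise and uniform results. *J. Econometrics* **186** 345–366.

[2] Cattaneo, M. D., Farrell, M. H. and Feng, Y. (2020). Large sample properties of partitioning-based series estimators. *Ann. Statist.* **48** 1718–1741.

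[3] Cattaneo, M. D., Feng, Y. and Shigida, B. (2024). Uniform estimation and inference for nonparametric partitioning-based M-estimators. arXiv:2409.05715.

[4] Chastaing, G., Gamboa, F. and Prieur, C. (2012). Generalized Hoeffding–Sobol decomposition for dependent variables: Application to sensitivity analysis. *Electron. J. Stat.* **6** 2420–2448.

[5] Chen, X. and Christensen, T. M. (2015). Optimal uniform convergence rates and asymptotic normality for series estimators under weak dependence and weak conditions. *J. Econometrics* **188** 447–465.

[6] Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. *Probab. Theory Related Fields* **162** 47–70.

[7] Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* **45** 2309–2352.

[8] Cho, Y. and Liu, M. (2026). Effect-wise inference for smoothing spline ANOVA on tensor-product Sobolev space. arXiv:2602.02753.

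[9] de Boor, C. (2001). *A Practical Guide to Splines*, revised ed. Springer, New York.

[10] Demko, S. (1977). Inverses of band matrices and local convergence of spline projections. *SIAM J. Numer. Anal.* **14** 616–619.

[11] Ferrere, B., Bousquet, N., Gamboa, F. and Loubes, J.-M. (2026). A structural characterization of generalized functional ANOVA. arXiv:2605.18422.

[12] Hooker, G. (2007). Generalized functional ANOVA diagnostics for high-dimensional functions of dependent variables. *J. Comput. Graph. Statist.* **16** 709–732.

[13] Horowitz, J. L. and Mammen, E. (2004). Nonparametric estimation of an additive model with a link function. *Ann. Statist.* **32** 2412–2443.

[14] Huang, J. Z. (1998). Projection estimation in multiple regression with application to functional ANOVA models. *Ann. Statist.* **26** 242–272.

[15] Huang, J. Z. (2003). Local asymptotics for polynomial spline regression. *Ann. Statist.* **31** 1600–1635.

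[16] Liang, K. Y. and Zeger, S. L. (1986). Longitudinal data analysis using generalized linear models. *Biometrika* **73** 13–22.

[17] Ma, S. (2012). Two-step spline estimating equations for generalized additive partially linear models with large cluster sizes. *Ann. Statist.* **40** 2943–2972.

[18] Ma, S., Song, Q. and Wang, L. (2013). Simultaneous variable selection and estimation in semiparametric modeling of longitudinal/clustered data. *Bernoulli* **19** 252–274.

[19] Mammen, E., Linton, O. and Nielsen, J. (1999). The existence and asymptotic properties of a backfitting projection algorithm under weak conditions. *Ann. Statist.* **27** 1443–1490.

[20] Shadrin, A. Yu. (2001). The $L_\infty$-norm of the $L_2$-spline projector is bounded independently of the knot sequence: A proof of de Boor's conjecture. *Acta Math.* **187** 59–137.

[21] Shin, C. E. and Sun, Q. (2009). Stability of localized operators. *J. Funct. Anal.* **256** 2417–2439.

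[22] Sjöstrand, J. (1995). Wiener type algebras of pseudodifferential operators. *Séminaire sur les Équations aux Dérivées Partielles 1994–1995*, Exp. IV. École Polytechnique, Palaiseau.

[23] Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* **10** 1040–1053.

[24] Stone, C. J. (1985). Additive regression and other nonparametric models. *Ann. Statist.* **13** 689–705.

[25] Stone, C. J. (1994). The use of polynomial splines and their tensor products in multivariate function estimation. *Ann. Statist.* **22** 118–171.

[26] Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12** 389–434.

[27] Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge Univ. Press, Cambridge.

[28] Wang, L. and Yang, L. (2007). Spline-backfitted kernel smoothing of nonlinear additive autoregression model. *Ann. Statist.* **35** 2474–2503.

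[29] Xie, M. and Yang, Y. (2003). Asymptotics for generalized estimating equations with large cluster sizes. *Ann. Statist.* **31** 310–347.

[30] Zhou, S., Shen, X. and Wolfe, D. A. (1998). Local asymptotics for regression splines and confidence regions. *Ann. Statist.* **26** 1760–1782.

[31] Sup-norm convergence rates of nonparametric least squares estimators via local perturbations (2026). arXiv:2612.09358.
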